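\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ext}{{\rm d}}
\newcommand{\dV}[1]{\ext{\rm Vol}(#1)\,}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Eren}{E_{\rm ren}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\sE}{{\mathsf E}}
\newcommand{\sB}{{\mathsf B}}
\newcommand{\sR}{{\mathsf R}}
\newcommand{\sj}{{\mathsf j}}
\newcommand{\bA}{{\mathbf A}}

\begin{document}

\title{Renormalized Yang--Mills Energy in All Even Dimensions}
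\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on a Poincar\'e--Einstein manifold of any even dimension $d\geq6$, the renormalized energy of a Yang--Mills connection is the integral of a local, pointwise conformal invariant. This invariant is a fixed multiple of the anomaly integrand in dimension $d+1$. The result was known for $d=6$ and nowhere vanishing curvature. We need no condition on the zeros of the curvature. For metric connections we need no boundary regularity either: the formula holds, as an improper integral, whenever the renormalized energy exists for every boundary metric. It does so if the curvature has $d/2-2$ square integrable derivatives, and this exponent is optimal. No such formula holds in odd dimensions, or without the Einstein or the Yang--Mills equation.
\end{abstract}

\maketitle

\section{Introduction}

Natural integrals over a Poincar\'e--Einstein manifold usually diverge, but in even dimensions their finite parts are global invariants. The prototype is the renormalized volume~\cite{HS,Gr}. Anderson~\cite{An} in dimension four, and Chang, Qing and Yang~\cite{CQY} in general, expressed it through the Euler characteristic and the integral of a pointwise conformal invariant. Case, Khaitan, Lin, Tyrrell and Yuan~\cite{CKLTY} found formul\ae\ of this type for a large class of renormalized curvature integrals. The corresponding invariant for gauge fields is the renormalized Yang--Mills energy of Gover, Latini, Waldron and Zhang~\cite{GLWZ1}, who went on to give a local formula for it in dimension six~\cite{GLWZ2}. Our aim is to find the full range of validity of that formula. We begin with the definitions.

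\medskip

Let $M^d$ be compact with boundary $\Sigma$ and interior $M_+$. A metric $g_+$ on $M_+$ is {\it conformally compact} if, for a defining function $\sigma$ of $\Sigma$, the {\it compactified metric} $g=\sigma^2g_+$ extends to a smooth metric on $M$. It is {\it Poincar\'e--Einstein} if also $Ric(g_+)=-(d-1)g_+$. In that case each metric $\bar g$ in the conformal class induced on $\Sigma$ determines a {\it geodesic defining function} $x$ near $\Sigma$, for which
\begin{equation}\label{normal}
g_+=\frac{\ext x^2+h_x}{x^2}\,,\qquad h_0=\bar g\,.
\end{equation}
We write $M_\ve$ for the complement of the collar $\{x\leq\ve\}$. Unless stated otherwise,
$$
d=2m+4\,,\qquad m\geq1\,.
$$

A connection $A$ on a vector bundle over $M_+$, with curvature $F$, is {\it Yang--Mills} if
$$
j[A,g_+]_b:=g_+^{ac}\nabla_cF_{ab}=0\,.
$$
With $|F|^2:=-\Tr F^{ab}F_{ab}$, its regulated energy is
$$
E_\ve:=\frac14\int_{M_\ve}\dV{g_+}|F|^2_{g_+}\,.
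$$
We say that the {\it renormalized energy exists} for $\bar g$ if there are constants $v_1,\ldots,v_m$ and $\Eren$ with
\begin{equation}\label{expansion}
E_\ve=\frac{v_m}{\ve^{2m-1}}+\cdots+\frac{v_2}{\ve^3}+\frac{v_1}{\ve}+\Eren+o(1)\,.
\end{equation}
For Yang--Mills connections that are smooth on $M$, the constant term $\Eren$ is the invariant of~\cite{GLWZ1}.

The main result of~\cite{GLWZ2} states that $\Eren$ is the integral of an explicit conformal invariant provided that $d=6$, that $A$ is smooth on $M$, and that neither $|F|^2_{g_+}$ nor the squared curvature of the boundary connection vanishes anywhere. The last conditions enter through a Schr\"odinger operator whose potential has $|F|$ in its denominator. They exclude even the Maxwell modes on the hyperbolic ball beyond the lowest one.

\medskip

We remove the restrictions on the dimension, on the zeros of $F$, and on the regularity at infinity. A connection is called {\it metric} if it preserves a positive definite fibre metric.

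\begin{theorem}\label{main}
Let $d\geq6$ be even. The scalar $\cE_d[g,A]$ defined by Equation~\eqref{defE} is polynomial in the curvatures of $g$ and $A$ and their covariant derivatives, and obeys
$$
\Omega^d\cE_d[\Omega^2g,A]=\cE_d[g,A]
$$
for all smooth $\Omega>0$. Let $(M^d_+,g_+)$ be Poincar\'e--Einstein, $g$ any compactified metric, and $A$ a Yang--Mills connection on $M_+$.
\begin{enumerate}
\item[(i)] If $A$ is smooth on $M$, then
$$
\Eren=\frac14\int_M\dV{g}\cE_d[g,A]\,.
$$
\item[(ii)] If $A$ is metric and
\begin{equation}\label{sob}
\nabla^kF\in L^2(M,g)\quad\mbox{for } 0\leq k\leq \tfrac d2-2\,,
\end{equation}
then the renormalized energy exists for every $\bar g$, does not depend on $\bar g$, and
$$
\Eren=\frac14\lim_{\ve\to0}\int_{M_\ve}\dV{g}\cE_d[g,A]\,.
$$
\item[(iii)] If $A$ is metric and the renormalized energy exists for every $\bar g$, then for each $\bar g$
$$
\Eren=\frac14\lim_{\ve\to0}\int_M\dV{g}\chi(x/\ve)\,\cE_d[g,A]\,.
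$$
Here $\chi$ is any smooth function on $(0,\infty)$ that equals $0$ near $0$ and $1$ near $\infty$.
\end{enumerate}
\end{theorem}

\noindent
In (ii) and (iii) the connection is not assumed to extend to the boundary. The invariant $\cE_6$ is the integrand of~\cite{GLWZ2}. In general $\cE_d$ is $4(d-4)!!/(d-5)!!$ times the anomaly integrand that~\cite{GLWZ1} attaches to a $(d+1)$-dimensional bulk; see Remark~\ref{anomaly}.

In dimension six we can say exactly when the renormalized energy exists.

\begin{theorem}\label{six}
Let $A$ be a metric Yang--Mills connection on a Poincar\'e--Einstein manifold $(M^6_+,g_+)$, and $g$ a compactified metric. The following are equivalent:
\begin{enumerate}
\item[(a)] for one $\bar g$ there is a constant $v$ with $E_\ve=v/\ve+\cO(1)$;
\item[(b)] the renormalized energy exists for every $\bar g$;
\item[(c)] $F$ and $j[A,g]$ lie in $L^2(M,g)$.
\end{enumerate}
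When they hold, $\Eren$ does not depend on $\bar g$. If $\Sigma$ has zero mean curvature for $g$, then
\begin{equation}\label{sixformula}
\Eren=\int_M\dV{g}\Big(P^{ab}T_{ab}-\tfrac14\big|j[A,g]\big|^2\Big)\,,
\end{equation}
where $P$ is the Schouten tensor and $T_{ab}:=-\Tr F_{ac}F_b{}^c-\frac14g_{ab}|F|^2$.
\end{theorem}

Condition~\eqref{sob} cannot be weakened in the $L^2$ Sobolev scale. For Maxwell fields on the hyperbolic ball, in every even dimension, it is necessary as well as sufficient for~\eqref{expansion}; see Proposition~\ref{ball}. The remaining hypotheses of Theorem~\ref{main} are that $d$ is even, $g_+$ is Einstein and $A$ is Yang--Mills. Proposition~\ref{nogo} shows that if any one is dropped, then no pointwise conformal invariant computes $\Eren$, even with the help of a local boundary term. We leave two questions open when $d\geq8$: whether~\eqref{sob} is necessary for general connections, and whether the hypothesis of~(iii) by itself makes $\Eren$ independent of $\bar g$.

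\medskip

Our method and the plan of the article are as follows. In Section~\ref{formulae} we construct $\cE_d$ from the formal Yang--Mills extension of~\cite{GLWZ1}, and evaluate it on solutions as a polynomial in the Laplacian applied to $|F|^2$. This evaluation adapts the ambient computation of~\cite{CKLTY} to connections. It uses the fact that a Yang--Mills connection on an Einstein manifold is its own extension; see~\cite{BGKW,Ji} for the consequences of this for the higher conformal Yang--Mills equations. As in~\cite{CKLTY}, it then remains to show that certain divergences have no finite part, which for smooth data is a parity argument in the manner of Albin~\cite{Al}. No scattering theory is needed.

Under Condition~\eqref{sob} the curvature has no Taylor expansion of the required length. In Section~\ref{jets} we prove that its integrals over the level sets of $x$ nevertheless do. Parts (i) and (ii) follow in Section~\ref{renorm}. In Section~\ref{rough} we prove (iii), by a Baire category argument on the conformal class of the boundary, and Theorem~\ref{six}. These results may be compared with Bishop's theorem~\cite{Bi} relating finite renormalized area to $H^{3/2}$ boundary curves. Section~\ref{examples} contains an explicit formula for $d=8$, the Maxwell fields on the ball, and the counterexamples.

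\subsection{Conventions}

Curvature conventions are those of~\cite{GLWZ2}. Thus $P$ is the Schouten tensor, $J=P_a{}^a$, and $\Delta=\nabla^a\nabla_a$. For endomorphisms we put $\langle X,Y\rangle:=-\Tr XY$, which is positive definite on curvatures of metric connections.

A scalar or covector is {\it admissible of weight $w$} if it is a linear combination of metric contractions of
$$
\nabla^{i_1}R\otimes\cdots\otimes\nabla^{i_p}R\otimes\Tr\big(\nabla^{k_1}F\cdots\nabla^{k_q}F\big)\,,\qquad p\geq0\,,\quad q\geq2\,,
$$
where the weights $i+2$ of the $\nabla^iR$ and $k+2$ of the $\nabla^kF$ add up to $w$. We write $\Pi_k$ for the span of $\ve^{-1},\ve^{-3},\ldots,\ve^{1-2k}$, with $\Pi_0=0$.

For a metric of the form~\eqref{normal}, in any dimension $d$, we trivialize along the $x$-lines by parallel transport. Then $A$ becomes a family $A_x$ of connections on a bundle over $\Sigma$, and $F$ has components $\sB:=F^{A_x}$ and $\sE:=\iota_{\partial_x}F=\partial_xA_x$. The tangential part of $j[A,g_+]$ is
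\begin{equation}\label{radial}
x\big(x(\partial_x\sE+\sR)-(d-4)\sE\big)\,,\qquad
\sR_i:=h^{kl}\big(\nabla^{h_x}_k\sB_{li}+\tfrac12h'_{kl}\sE_i-h'_{ik}\sE_l\big)\,,
\end{equation}
where $h'=\partial_xh_x$. With $\theta:=x\partial_x$, the scalar Laplacian is
\begin{equation}\label{lap}
\Delta^{g_+}=\theta(\theta+1-d)+\tfrac12x\,h^{kl}h'_{kl}\,\theta+x^2\Delta^{h_x}\,.
\end{equation}
A smooth $x$-dependent tensor $\phi$ on $\Sigma$ is {\it even} (respectively {\it odd}) {\it modulo $x^N$} if $\partial_x^k\phi|_{x=0}=0$ for all odd (respectively even) $k<N$. We use two facts about Poincar\'e--Einstein metrics~\cite[Section 2]{Gr}. The family $h_x$ is even modulo $x^{d-1}$. If $\hat x=e^\omega x$ is another geodesic defining function, then $\omega$ is even modulo $x^{d-1}$.

\section{Energy Formul\ae}\label{formulae}

In this section $(N^d,g)$ is any Riemannian manifold and $A$ any connection over $N$. We recall the Poincar\'e metric of Fefferman and Graham~\cite[Chapter 4]{FG}. There is a family $g_r$, even in $r$ and with $g_0=g$, such that
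$$
G=\frac{\ext r^2+g_r}{r^2}\quad\mbox{ obeys }\quad Ric(G)+d\,G=\cO(r^{d-2})\,.
$$
Modulo $r^d$ it is unique, its Taylor coefficients are polynomial in the curvature of $g$ and its derivatives, and $g_r=g-r^2P+\cdots$. Given $\hat g=\Omega^2g$, there is a change of coordinates that fixes $N$, commutes with $r\mapsto-r$, and brings $G$ to the same form with $\hat g$ in place of $g$ and $\hat r=\Omega r+\cO(r^3)$.

By an {\it extension} of $A$ we mean a connection $\bA$ near $N\times\{0\}\subset N\times{\mathbb R}$ that is invariant under $r\mapsto-r$, restricts to $A$, and obeys $j[\bA,G]=\cO(r^{d-2})$. The next lemma is a form of the asymptotic solution in~\cite{GLWZ1}.

\begin{lemma}\label{extension}
Extensions exist. In the radial trivialization every extension has the form
$$
A_r=A+r^2a_1+\cdots+r^{2m}a_m+\cO(r^{2m+2})\,,
$$
where $a_k$ is a universal polynomial in the curvatures and their derivatives, each term of which contains $F$. In particular $a_1=j[A,g]/(4m)$.
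\end{lemma}

\begin{proof}
Apply~\eqref{radial} in dimension $d+1$. The tangential condition is
$$
r(\partial_r\sE+\sR)-(2m+1)\sE=\cO(r^{2m+1})\,.
$$
The left side is odd in $r$. Its $r^{2k-1}$ coefficient vanishes exactly when $4k(m+1-k)a_k$ equals the $r^{2k-2}$ coefficient of $\sR$, which involves only $g$, $A$ and $a_1,\ldots,a_{k-1}$. This determines $a_1,\ldots,a_m$.

The normal condition is then automatic. The current $j=j[\bA,G]$ is smooth up to $r=0$ and is divergence free, so
$$
\partial_r\big(r^{1-d}\sqrt{\det g_r}\;j_r\big)=\cO(r^{-1})\,.
$$
Hence the Taylor coefficients of $j_r$ of order less than $d-1$ vanish.
\end{proof}

For any extension put
$$
U:=|F^{\bA}|_G^2=r^4\big(|F^{A_r}|^2_{g_r}+2|\partial_rA_r|^2_{g_r}\big)\,.
$$
By~\eqref{lap}, for even $s$ the operator $\Delta^G+s(d-s)$ takes even functions that are $\cO(r^s)$ to even functions that are $\cO(r^{s+2})$. We may therefore define
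\begin{equation}\label{defE}
\cE_d[g,A]:=\frac1{c_d}\Big[r^{-d}\prod_{s=4,6,\ldots,d-2}\big(\Delta^G+s(d-s)\big)\,U\Big]_{r=0}\,,
\end{equation}
where
$$
c_d:=\prod_{s=4,6,\ldots,d-2}s(d-1-s)=\tfrac12(d-2)!!\,(d-5)!!\,.
$$

\begin{lemma}\label{invariant}
The scalar $\cE_d$ is admissible of weight $d$, and $\Omega^d\cE_d[\Omega^2g,A]=\cE_d[g,A]$.
\end{lemma}

\begin{proof}
The right side of~\eqref{defE} depends only on $g_r$ and $A_r$ modulo $r^{2m+2}=r^{d-2}$. So it does not depend on the choices of $G$ and $\bA$, and by Lemma~\ref{extension} it is admissible. The notion of extension is unaffected by the change of coordinates associated with $\hat g=\Omega^2g$. Hence the same $G$ and $\bA$ compute $\cE_d[\hat g,A]$, and only $r^{-d}$ is replaced by $\hat r^{-d}$. This gives the transformation law, and constant $\Omega$ gives the weight.
\end{proof}

For $d=6$ we have $a_1=j/4$, where $j=j[A,g]$. Thus
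$$
U=r^4|F|^2+r^6\big(\langle F^{ab},\nabla_aj_b\rangle+2P^{ac}\langle F_{ab},F_c{}^b\rangle+\tfrac12|j|^2\big)+\cdots\,,
$$
and
$$
\cE_6=\tfrac14\Delta|F|^2+|j|^2+2\langle F^{ab},\nabla_aj_b\rangle+4P^{ac}\langle F_{ab},F_c{}^b\rangle-J|F|^2\,.
$$
This is the invariant of~\cite[Lemmas 2.1 and 2.6]{GLWZ2}; up to a divergence it goes back to~\cite{GPS}.

The key property of $\cE_d$ is its value on solutions.

\begin{lemma}\label{onshell}
Suppose that $Ric(g)=-(d-1)g$ and $j[A,g]=0$. Then
$$
\cE_d[g,A]=L|F|^2_g\,,\qquad L:=\prod_{s=4,6,\ldots,d-2}L_s\,,\qquad L_s:=1+\frac{\Delta^g}{s(d-1-s)}\,.
$$
\end{lemma}

\begin{proof}
We may take $g_r=(1+r^2/4)^2g$, because with $r=2e^{-t}$ this gives the Einstein metric $G=\ext t^2+\cosh^2\!t\;g$. By~\eqref{radial}, $A_r=A$ is an extension. Put $\tau:=1/\cosh t=r+\cO(r^3)$. Then $U=\tau^4|F|_g^2$ and $\Delta^G=\partial_t^2+d\tanh t\,\partial_t+\tau^2\Delta^g$. For $f\in C^\infty N$ one finds
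$$
\big(\Delta^G+s(d-s)\big)(\tau^sf)=\tau^{s+2}\big(\Delta^g+s(d-1-s)\big)f\,.
$$
Apply this for $s=4,6,\ldots,d-2$ in turn.
\end{proof}

We also need a version of $\cE_d$ in which the derivatives are shared between the factors.

\begin{lemma}\label{Q}
One can write $\cE_d=\cQ_d+\nabla^aV_a$, where $\cQ_d$ and $V$ are admissible of weights $d$ and $d-1$, and $\cQ_d$ involves $\nabla^kF$ only for $k\leq m$.
\end{lemma}

\begin{proof}
Suppose a term contains $\nabla^kF$ with $k>m$. Its other factors of $F$ carry at most $2m-k\leq m-1$ derivatives. Use the Leibniz rule to move the outermost derivative off $\nabla^kF$. This produces an admissible divergence and terms in which no $F$ carries more than $k-1$ derivatives. Now repeat.
\end{proof}

\begin{remark}\label{anomaly}
The anomaly integrand of~\cite[Theorem 1.9]{GLWZ1}, for a bulk of dimension $d+1$, is
$$
\frac14\,\frac{3!}{(d-4)!\,(d-1)!}\,(I.D)^{d-4}|F^{\bA}|^2
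$$
along the boundary. In the scale $G$, the Laplace--Robin operator $I.D$ acts on densities of weight $-s$ as $-(\Delta^G+s(d-s))$, and here $s=4,5,\ldots,d-1$. These factors commute. Those with even $s$ produce $c_d\,r^d\cE_d$ to leading order. Those with odd $s$ multiply this leading term by $\prod s(d-s)=\frac13(d-1)!!\,(d-5)!!$. So the anomaly integrand equals $\frac{(d-5)!!}{4(d-4)!!}\,\cE_d$.
\end{remark}

\section{Boundary Asymptotics}\label{jets}

In this section and the next, $A$ is a Yang--Mills connection on a Poincar\'e--Einstein manifold such that, for some fibre metric,
\begin{equation}\label{crit}
|\nabla^kF|\in L^{d/(k+2)}(M,g)\quad\mbox{for }0\leq k\leq m\,.
\end{equation}
This condition does not depend on the compactified metric. It clearly holds if $A$ is smooth on~$M$. For metric connections it follows from~\eqref{sob}. Indeed $d/(m+2)=2$, and Kato's inequality $\big|\ext|\nabla^kF|\big|\leq|\nabla^{k+1}F|$ together with the Sobolev embedding $W^{1,d/(k+3)}\subset L^{d/(k+2)}$ gives~\eqref{crit} by downward induction on $k$.

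\smallskip

Fix $\bar g$ and a collar $(0,x_*]\times\Sigma$. Let $D$ be the connection $A_x$ coupled to the Levi-Civita connection of the fixed metric $\bar g$. A {\it jet} is one of the fields
$$
D^p\sB\quad\mbox{(weight $p+2$, parity $+$)}\,,\qquad
D^p\partial_x^q\sE\quad\mbox{(weight $p+q+2$, parity $(-1)^{q+1}$)}\,.
$$
A {\it monomial} is a product of one or more jets; weights add and parities multiply. Let $\cP_w$ consist of the finite sums of contractions $\phi\cdot Z$, where $Z$ is a monomial of weight at most $w$ and the tensor $\phi$ is smooth up to $x=0$. Let $\cP_w^\pm$ consist of such sums in which each $\phi$ has a definite parity modulo $x^{d-w}$, whose product with the parity of $Z$ is $\pm$. We call an element {\it nonlinear} if each of its monomials has at least two jets.

Since $\partial_x\sB_{ij}=D_i\sE_j-D_j\sE_i$ and $[\partial_x,D]=\operatorname{ad}\sE$, we have
$$
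D\,\cP^\pm_w\subset\cP^\pm_{w+1}\,,\qquad\partial_x\cP^\pm_w\subset\cP^\mp_{w+1}\,,
$$
and likewise without the superscripts. Neither operation lowers the number of jets in a monomial.

The field $\sR$ of~\eqref{radial} is linear in $D\sB$, $\sB$ and $\sE$, and it lies in $\cP_3^+$ because $h_x$ is even modulo $x^{d-1}$. Put $\sj:=\partial_x\sE+\sR\in\cP_3^+$. The Yang--Mills equation gives $x\,\sj=2m\sE$, and hence
\begin{equation}\label{diffYM}
x\,\partial_x^q\sj+q\,\partial_x^{q-1}\sj=2m\,\partial_x^q\sE\,,\qquad q\geq0\,.
\end{equation}

The first lemma expresses the evenness of solutions in a way that needs no boundary regularity.

\begin{lemma}\label{parity}
If $X\in\cP_w^-$ is nonlinear and $w\leq d-1$, then $X=xX'$ with $X'\in\cP_{w+1}$ nonlinear.
\end{lemma}

\begin{proof}
We claim that $\partial_x^q\sE\in x\cP_{q+3}$ for even $q<2m$. Suppose this is known for all even $q<q_0$. Consider a term $\phi\cdot Z$ of an element of $\cP_w^-$, with $w\leq d-1$, that involves $\partial_x^q\sE$ only for $q<q_0$. Either $\phi$ vanishes at $x=0$, or $Z$ contains a jet $D^p\partial_x^q\sE$ with $q$ even, which lies in $x\cP_{p+q+3}$. In both cases the term lies in $x\cP_{w+1}$, and its number of jets has not decreased.

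Now we prove the claim by induction. For $q=0$ it is the equation $2m\sE=x\,\sj$. For even $q$ with $2\leq q<2m$, Equation~\eqref{diffYM} reads
$$
(2m-q)\,\partial_x^q\sE=x\,\partial_x^q\sj+q\,\partial_x^{q-1}\sR\,.
$$
Here $\partial_x^{q-1}\sR\in\cP^-_{q+2}$ involves fewer than $q$ normal derivatives of $\sE$, so it lies in $x\cP_{q+3}$ by the first paragraph. This proves the claim.

Finally, the jets of $X$ have weight at most $d-3$, so they have $q<2m$, and the first paragraph applies to $X$.
\end{proof}

Let $\cS_w$ and $\cS_w^\pm$ be the spaces of functions on $(0,x_*]$ of the form
$$
S_X(x):=\int_\Sigma\dV{\bar g}\Tr X\,,
$$
where $X$ is a nonlinear scalar in $\cP_w$ or $\cP_w^\pm$ respectively. These may involve $2m$ derivatives of $F$, while~\eqref{crit} controls only $m$. The next lemma is the main estimate.

\begin{lemma}\label{slice}
$\cS_d\subset L^1(0,x_*)$.
\end{lemma}

\begin{proof}
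It suffices to treat one term $X=\phi\cdot Z_1\cdots Z_n$ with $n\geq2$. We argue by induction on the largest weight $a$ of its jets.

The operators $D$ and $\partial_x$ are the components of $A$ coupled to the Levi-Civita connection of $\ext x^2+\bar g$, which differs from that of $g$ by a tensor smooth up to $\Sigma$. So by~\eqref{crit} a jet of weight $w\leq m+2$ lies in $L^{d/w}$. If $a\leq m+2$, H\"older's inequality gives the result.

Let $a\geq m+3$. By cyclicity of the trace we may assume $X=Z\cdot K$, where $Z$ is a jet of weight $a\leq d-2$ and $K\in\cP_{d-a}$. Note that $d-a+1\leq m+2\leq a-1$. So the jets in $K$, $DK$ and $\partial_xK$ have weight less than $a$.

{\it Case 1: $Z=DZ'$ for a jet $Z'$.} Integrate by parts over $\Sigma$ and use the induction hypothesis.

{\it Case 2: $Z=\partial_x^q\sE$,} where $2\leq m+1\leq q=a-2\leq2m$. Put
$$
Y:=\partial_x^{q-1}\sj=Z+\partial_x^{q-1}\sR\,.
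$$
Every jet of weight $a$ in $\partial_x^{q-1}\sR$ comes from $\partial_x^{q-1}D\sB$ and has the form $DZ'$. By Case~1 and the induction hypothesis, $S_1:=S_{\partial_x^{q-1}\sR\cdot K}$ is integrable. So it is enough to show that $S:=S_{Y\cdot K}$ is integrable.

Equation~\eqref{diffYM}, with $q-1$ and with $q$, gives
$$
xY=2m\,\partial_x^{q-1}\sE-(q-1)\partial_x^{q-2}\sj\in\cP_{a-1}\,,\qquad
x\partial_xY=(2m-q)Y-2m\,\partial_x^{q-1}\sR\,.
$$
The first relation and the induction hypothesis show that $S_2:=S_{xY\cdot\partial_xK}$ is integrable. The second shows that
$$
xS'-\lambda S=f\,,\qquad\lambda:=2m-q\geq0\,,\qquad f:=S_2-2mS_1\in L^1\,.
$$
Thus $S(x)=Cx^\lambda-x^\lambda\int_x^{x_*}t^{-\lambda-1}f(t)\,\ext t$. By Fubini's theorem the last term has $L^1$ norm at most $\|f\|_{L^1}/(\lambda+1)$.
\end{proof}

\begin{corollary}\label{taylor}
Let $S\in\cS_w^\pm$ with $w\leq d-1$. Then $S$ extends to a $C^{d-1-w}$ function on $[0,x_*]$. For $k\leq d-1-w$ we have $S^{(k)}(0)=0$ whenever $\pm(-1)^k=-1$.
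\end{corollary}

\begin{proof}
We have $S^{(d-w)}\in\cS_d\subset L^1$, which gives the first statement. If $\pm(-1)^k=-1$, then $S^{(k)}\in\cS^-_{w+k}$. By Lemmas~\ref{parity} and~\ref{slice}, $S^{(k)}/x$ is integrable. Being continuous, $S^{(k)}$ must vanish at $0$.
\end{proof}

\section{Renormalization}\label{renorm}

We now show that two kinds of divergence do not contribute to the finite part. Put $u:=|F|^2_{g_+}$.

\begin{lemma}\label{lapflux}
For $1\leq i\leq m$,
$$
\int_{M_\ve}\dV{g_+}(\Delta^{g_+})^iu\in\Pi_m+o(1)\,.
$$
\end{lemma}

\begin{proof}
Let $\cF_k$ be the span of the functions $x^w\Tr X$ on the collar, where $4\leq w\leq k$ and $X\in\cP_w^{(-1)^w}$ is a nonlinear scalar. Then $u=x^4(|\sB|^2_{h_x}+2|\sE|^2_{h_x})\in\cF_4$ and $\theta\cF_k\subset\cF_{k+1}$. Since $h_x$ is even modulo $x^{d-1}$, Equation~\eqref{lap} gives $\Delta^{g_+}\cF_k\subset\cF_{k+2}$. Hence $\theta(\Delta^{g_+})^{i-1}u\in\cF_{d-1}$. By the divergence theorem the integral equals
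$$
-\ve^{1-d}\int_\Sigma\dV{h_\ve}\theta(\Delta^{g_+})^{i-1}u=\sum_{w=4}^{d-1}\ve^{w+1-d}S_w(\ve)\,,\qquad S_w\in\cS_w^{(-1)^w}\,.
$$
By Corollary~\ref{taylor}, we may expand $S_w$ to order $d-1-w$, and only orders $k$ with $w+k$ even occur. Up to $o(1)$, this leaves powers $\ve^{w+k+1-d}$ whose exponents are odd and lie between $5-d$ and $0$.
\end{proof}

\begin{lemma}\label{natflux}
Let $\hat g$ be a compactified metric that equals $\hat x^2g_+$ near $\Sigma$, for a geodesic defining function $\hat x$ that may differ from $x$. If $V$ is an admissible covector of weight $d-1$, then
$$
\lim_{\ve\to0}\int_{M_\ve}\dV{\hat g}\nabla^aV_a[\hat g,A]=0\,.
$$
\end{lemma}

\begin{proof}
Near $\Sigma$ we have $\hat g=e^{2\omega}(\ext x^2+h_x)$, with $\omega$ and $h_x$ even modulo $x^{d-1}$. Split tensors into tangential and normal components, and let $\nu$ be the number of normal slots. The components of the difference between $\nabla^{\hat g}$ and the product connection have parity $(-1)^\nu$ modulo $x^{d-2}$. By induction, the components of $\nabla^kF$ lie in $\cP_{k+2}^{(-1)^\nu}$, and those of $\nabla^iR$ have parity $(-1)^\nu$ modulo $x^{d-3-i}$. Only $i\leq d-7$ occurs in $V$.

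Contractions pair normal slots, so each term of $V(\partial_x)$ has an odd number of them. The flux of $V$ through $\{x=\ve\}$ is therefore $S(\ve)$ for some $S\in\cS^-_{d-1}$. It tends to zero by Corollary~\ref{taylor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, parts {\rm(i)} and {\rm(ii)}]
In both cases~\eqref{crit} holds. By Lemmas~\ref{invariant} and~\ref{onshell},
\begin{equation}\label{density}
\dV{g}\cE_d[g,A]=\dV{g_+}Lu\quad\mbox{on }M_+\,.
\end{equation}
The operator $L$ is a polynomial in $\Delta^{g_+}$ of degree $m$ with constant term $1$. So Lemma~\ref{lapflux} gives
\begin{equation}\label{almost}
4E_\ve-\int_{M_\ve}\dV{g}\cE_d[g,A]\in\Pi_m+o(1)\,.
\end{equation}
Take $\hat g$ as in Lemma~\ref{natflux} and evaluate this integral using $\hat g$. By~\eqref{crit} and H\"older's inequality, the scalar $\cQ_d[\hat g,A]$ of Lemma~\ref{Q} is integrable over $M$. By Lemma~\ref{natflux} the integral in~\eqref{almost} converges to that of $\cQ_d$. Hence~\eqref{expansion} holds, and
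\begin{equation}\label{Qformula}
\Eren=\frac14\lim_{\ve\to0}\int_{M_\ve}\dV{g}\cE_d[g,A]=\frac14\int_M\dV{\hat g}\cQ_d[\hat g,A]\,.
\end{equation}
The last expression does not involve $x$, so $\Eren$ does not depend on $\bar g$. If $A$ is smooth on $M$, so is $\cE_d[g,A]$, and the limit is an ordinary integral.
\end{proof}

\section{Rough Connections}\label{rough}

We now drop~\eqref{crit}. Let $A$ be a metric Yang--Mills connection on $M_+$, so that $u=|F|^2_{g_+}\geq0$.

\subsection{The General Formula}

Assume that the renormalized energy exists for every $\bar g$. In this subsection, unmarked integrals are over $M_+$ with respect to $g_+$, and $\theta=t\partial_t$ on functions of $t\in(0,\infty)$. A {\it cut-off} is a smooth function $\zeta(t)$ that vanishes near $0$ and is constant near $\infty$. For such a function,
\begin{equation}\label{layer}
\int\zeta(x/\ve)\,u=4\int_0^\infty\zeta'(t)\,E_{\ve t}\,\ext t\,.
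\end{equation}

The hypothesis concerns total energies only. We first localize it along the boundary, whose points we denote by $y$.

\begin{lemma}\label{baire}
There is a boundary metric whose geodesic defining function $x$ has the following property. For every $\Psi\in C_c^\infty((0,\infty)\times\Sigma)$,
$$
\mu_\ve(\Psi):=\int\Psi(x/\ve,y)\,u\in\Pi_m+\cO(\ve^{-1/2})\,.
$$
\end{lemma}

\begin{proof}
Fix $\bar g_0$. For $\omega\in C^\infty\Sigma$ let $x_\omega$ and $E^\omega_\ve$ be determined by $e^{2\omega}\bar g_0$. The function $\log(x_\omega/x_0)$ solves a non-characteristic first order equation with initial value $\omega$. So for $\omega$ in an open neighbourhood $\mathcal U$ of $0$ in the Fr\'echet space $C^\infty\Sigma$, it is defined on a common collar that contains $\{x_\omega\leq\ve_0\}$ for a fixed $\ve_0>0$. It depends continuously on $\omega$, and smoothly along lines in $\mathcal U$.

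Let $C_N$ be the set of $\omega\in\mathcal U$ for which there are $v_k\in[-N,N]$ with
$$
\Big|E_\ve^\omega-\sum_{k=1}^mv_k\ve^{1-2k}\Big|\leq N\quad\mbox{for all }\ve\leq\ve_0\,.
$$
These sets are closed in $\mathcal U$ and cover it. By Baire's theorem one of them has an interior point~$\omega_*$. We take $x=x_{\omega_*}$.

Let $\phi\in C^\infty\Sigma$ and $\eta\in C_c^\infty(0,\infty)$, and let $\zeta$ be the cut-off with $\theta\zeta=\eta$. Put $p(\theta):=\prod_{k=1}^m(\theta+1-2k)$. For $s$ in a small interval about $0$ define
$$
K_\ve(s):=\int\big(p(\theta)\zeta\big)(x_{\omega_*+s\phi}/\ve)\,u\,.
$$
Integration by parts shows that $\int_0^\infty(p(\theta)\zeta)'\,t^{1-2k}\,\ext t=0$ for $k=1,\ldots,m$. So by~\eqref{layer} and the choice of $\omega_*$, $K_\ve(s)$ is bounded uniformly in $s$ and $\ve$. Each $s$-derivative of the cut-off factor is uniformly bounded and supported in a set $\{x\geq c\ve\}$. As $u\geq0$, it follows that $K_\ve^{(n)}=\cO(\ve^{1-2m})$ for every $n$. The interpolation inequality
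$$
|K'(0)|\leq C\big(\|K\|_\infty+\|K\|_\infty^{1-1/n}\|K^{(n)}\|_\infty^{1/n}\big)
$$
with $n=4m$ now gives $K_\ve'(0)=\cO(\ve^{-1/2})$.

Differentiating $|\ext\log x_{\omega_*+s\phi}|^2_{g_+}=1$ shows that $\partial_s\log x_{\omega_*+s\phi}|_{s=0}$ is independent of $x$, so it equals $\phi(y)$. Thus $K_\ve'(0)=\mu_\ve(p(\theta)\Psi)$ for $\Psi=\eta(t)\phi(y)$, and we have shown that
\begin{equation}\label{killed}
\mu_\ve\big(p(\theta)\Psi\big)=\cO(\ve^{-1/2})
\end{equation}
for such products. Restrict the support of $\eta$ to a fixed compact interval. By the uniform boundedness principle, the constant in~\eqref{killed} is at most $C\|\eta\|_{C^n}\|\phi\|_{C^n}$ for some $n$. Expanding in Laplace eigenfunctions of $\Sigma$ then extends~\eqref{killed} to all $\Psi$.

Finally $\ve\partial_\ve\,\mu_\ve(\Psi)=-\mu_\ve(\theta\Psi)$. So~\eqref{killed} says that
$$
\prod_{k=1}^m(\ve\partial_\ve+2k-1)\,\mu_\ve(\Psi)=\cO(\ve^{-1/2})\,,
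$$
and integrating this Euler equation gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, part {\rm(iii)}]
Let $x$ be as in Lemma~\ref{baire}. Consider families
$$
f_\ve=\Psi(x/\ve,y,\ve)\,,
$$
where $\Psi(t,y,\ve)$ is smooth up to $\ve=0$ and vanishes for $t$ outside a fixed compact subset of $(0,\infty)$. By~\eqref{lap}, $\Delta^{g_+}$ preserves such families. So if $\psi$ is any polynomial in $\Delta^{g_+}$ applied to $u$, integration by parts and $u\geq0$ give
\begin{equation}\label{crude}
\int f_\ve\,\psi=\cO(\ve^{1-2m})\,.
\end{equation}
Call $f_\ve$ a {\it test family} if $\Psi$ is even in $\ve$ modulo $\ve^{2m}$, and call $\Psi_0:=\Psi|_{\ve=0}$ its {\it leading part}. Since $h_x$ is even modulo $x^{d-1}$, $\Delta^{g_+}f_\ve$ is then a test family with leading part $\theta(\theta+1-d)\Psi_0$.

Say that $\psi$ is of {\it class $k$} if $\int\Psi(x/\ve,y)\,\psi\in\Pi_k+\cO(\ve^{-1/2})$ for every $\ve$-independent $\Psi$. For such $\psi$, expand a test family in $\ve$ and bound the remainder by~\eqref{crude}. This gives
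\begin{equation}\label{test}
\int f_\ve\,\psi\in\Pi_k+\cO(\ve^{-1/2})\,,\quad\mbox{and}\quad
\int f_\ve\,\psi\in\Pi_k+o(1)\ \mbox{ if }\Psi_0=0\,.
\end{equation}
For $k\geq1$, the coefficient of $\ve^{1-2k}$ is a linear function $c(\Psi_0)$ of the leading part. Integrating the identity $\ve\partial_\ve\int\Psi\psi=-\int(\theta\Psi)\psi$ from $\ve$ to $2\ve$, for $\ve$-independent $\Psi$, shows that $c(\theta\Psi_0)=(2k-1)c(\Psi_0)$. The operator $L_{d-2k}$ of Lemma~\ref{onshell} acts on leading parts as a multiple of $(\theta+1-2k)(\theta-d+2k)$, and it is formally self-adjoint. It therefore takes class $k$ to class $k-1$. As $u$ is of class $m$, we conclude that $Lu$ is of class $0$.

Now let $\hat x=e^\omega x$ be any geodesic defining function, with renormalized energy $\hat E_{\rm ren}$. Put
$$
H(\ve):=\int\chi(\hat x/\ve)\,Lu=\int u\,L\big(\chi(\hat x/\ve)\big)\,.
$$
In the variable $t=x/\ve$ we have $\hat x/\ve=te^{\omega(\ve t,y)}$, which is even in $\ve$ modulo $\ve^{d-1}$. Hence
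$$
L\big(\chi(\hat x/\ve)\big)=\tilde\chi(\hat x/\ve)+f_\ve\,,\qquad
\tilde\chi:=\prod_{s=4,6,\ldots,d-2}\Big(1+\frac{\theta(\theta+1-d)}{s(d-1-s)}\Big)\chi\,,
$$
where $f_\ve$ is a test family with zero leading part. The cut-off $\tilde\chi$ equals $1$ near $\infty$. So~\eqref{layer} and~\eqref{test} give
$$
H(\ve)\in\Pi_m+4\hat E_{\rm ren}+o(1)\,.
$$
On the other hand $\chi(\hat x/\ve)-\chi(\hat x/2\ve)$ is a test family and $Lu$ is of class $0$, so $H(\ve)-H(2\ve)=\cO(\ve^{-1/2})$. The $\Pi_m$ part of $H$ must therefore vanish, and $H(\ve)\to4\hat E_{\rm ren}$. By~\eqref{density} this is the assertion.
\end{proof}

\subsection{Dimension Six}

When $d=6$, conservation of the stress tensor does the work of Section~\ref{jets}.

\begin{proof}[Proof of Theorem~\ref{six}]
Write $j=j[A,g]$ for $g=\sigma^2g_+$, and put $\Upsilon:=\ext\log\sigma$. The Yang--Mills equation says that $j_b=2g^{ac}\Upsilon_cF_{ab}$. In particular, condition (c) does not depend on $g$.

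Let $T^+=\sigma^2T$ be the stress tensor formed with $g_+$. It is divergence free and has trace $-u/2$. Contract it with
$$
P^g=-\tfrac12g_+-\nabla^{g_+}\Upsilon+\Upsilon\otimes\Upsilon-\tfrac12|\Upsilon|^2_{g_+}g_+\,.
$$
The terms in $|\Upsilon|^2u$ cancel, leaving
\begin{equation}\label{stress}
\dV{g_+}\Big(\tfrac14u-\nabla^a_{g_+}(T^+_{ab}\Upsilon^b_{g_+})\Big)=\dV{g}\Big(P^{ab}T_{ab}-\tfrac14|j|^2\Big)\,.
\end{equation}
Take $\sigma=x$ near $\Sigma$, so that $j=2\sE/x$, and define
$$
e(x):=\int_\Sigma\dV{h_x}\big(\tfrac14|\sB|^2+\tfrac12|\sE|^2\big)\,,\qquad
\beta(x):=\int_\Sigma\dV{h_x}\big(\tfrac14|\sB|^2-\tfrac12|\sE|^2\big)\,.
$$
Integrating~\eqref{stress} gives
\begin{equation}\label{sixeps}
E_\ve=\int_{M_\ve}\dV{g}\Big(P^{ab}T_{ab}-\tfrac14|j|^2\Big)+\frac{\beta(\ve)}\ve\,.
\end{equation}
Differentiating this, and using $\partial_\ve E_\ve=-e(\ve)/\ve^2$, we obtain
$$
\frac{\beta'(x)}x=\int_\Sigma\dV{h_x}\Big(P^{ab}T_{ab}-\tfrac12|j|^2\Big)\,.
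$$

Assume (c). Then $\beta'/x$ is integrable, so $\beta(x)=v+o(x)$ for some constant $v$. Equation~\eqref{sixeps} gives (b), and also~\eqref{sixformula} for this $g$. Clearly (b) implies (a).

Assume (a). Then
\begin{equation}\label{dyadic}
\int_\ve^{2\ve}\frac{e(x)}{x^2}\,\ext x=E_\ve-E_{2\ve}=\frac v{2\ve}+\cO(1)\,.
\end{equation}
Thus $\int_\ve^{2\ve}e\,\ext x=\cO(\ve)$, and summing over dyadic $\ve$ shows that $F\in L^2(M,g)$. Put $N(\ve):=\frac14\int_{M_\ve}\dV{g}|j|^2$, a decreasing function of $\ve$. By~\eqref{sixeps}, $\beta(x)/x=v/x+N(x)+\cO(1)$. Divide by $x$, integrate over $[\ve,2\ve]$, and use $\beta\leq e$ and~\eqref{dyadic}. The result is $N(2\ve)\log2\leq\cO(1)$, which gives (c).

Finally, a compactified metric has zero boundary mean curvature exactly when it is $e^{2\omega}g$ with $\partial_x\omega=\cO(x)$. This includes the metrics defined by all other geodesic defining functions. Passing to such a metric changes~\eqref{stress} by a divergence whose flux through $\{x=\ve\}$ is
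$$
\pm\int_\Sigma\dV{h_\ve}T(\partial_x,\nabla^g\omega)=\cO\Big(\ve\int_\Sigma\dV{h_\ve}\big(|F|^2+|F||j|\big)\Big)\,.
$$
By (c), this flux divided by $\ve$ is integrable in $\ve$, so the flux tends to zero along a sequence. Hence the convergent integral~\eqref{sixformula} is the same for all these metrics.
\end{proof}

\section{Examples}\label{examples}

We first make the formula explicit in some cases, and then show that its hypotheses are sharp.

\subsection{Dimension Eight}

Put $\upsilon:=\sqrt{\det g_r/\det g}$. For any even function $\psi$,
$$
\upsilon\,\Delta^G\psi=r^{d+1}\partial_r\big(r^{1-d}\upsilon\,\partial_r\psi\big)+r^2\nabla_a\big(\upsilon\,g_r^{ab}\nabla_b\psi\big)\,,
$$
and the first term on the right has no $r^d$ coefficient. By~\eqref{defE}, $\cE_d$ therefore equals $(d-4)!!/(d-5)!!$ times the $r^d$ coefficient of $\upsilon U$, up to an admissible divergence.

For $d=8$ we have $a_1=j/8$ and, by~\cite[Chapter 3]{FG},
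$$
g_r=g-r^2P+\tfrac14r^4\big(P^2-\tfrac14{\mathcal B}\big)+\cdots\,,\qquad
\upsilon=1-\tfrac12r^2J+\tfrac18r^4(J^2-|P|^2)+\cdots\,,
$$
where ${\mathcal B}$ is the Bach tensor. The terms containing $a_2$ add up to $4\nabla_a\langle F^{ab},(a_2)_b\rangle$. Writing $K_{ab}:=\nabla_aj_b-\nabla_bj_a$, we find that~\eqref{Qformula} holds with
\begin{align*}
\cQ_8={}&\tfrac1{24}\langle K^{ab},K_{ab}\rangle+\tfrac1{12}\langle F^{ab},[j_a,j_b]\rangle+\tfrac16(2P^{ab}-Jg^{ab})\langle j_a,j_b\rangle\\
&+\tfrac13(4P^{ac}-Jg^{ac})\langle K_{ab},F_c{}^b\rangle+\tfrac83P^{ac}P^{bd}\langle F_{ab},F_{cd}\rangle\\
&+\tfrac13\big(12P^{ab}P_b{}^c-8JP^{ac}+{\mathcal B}^{ac}\big)\langle F_{ad},F_c{}^d\rangle+\tfrac13(J^2-|P|^2)|F|^2\,.
\end{align*}
When $P=-\frac12g$ and $j=0$ this reduces to $|F|^2$, as it should. Related actions on space forms and Einstein manifolds are studied in~\cite{Me,Ji}.

\subsection{The Tractor Connection}

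The tractor connection of a Poincar\'e--Einstein manifold is smooth on $M$, is Yang--Mills, and has $|F|^2_{g_+}=|W|^2_{g_+}$, where $W$ is the Weyl tensor~\cite[Section 6.1]{GLWZ2}. Theorem~\ref{main}(i) therefore computes the renormalized integral of $|W|^2$ in every even dimension, whether or not $W$ has zeros. This case is contained in~\cite[Theorem 1.4]{CKLTY}, and the constant there agrees with our $1/c_d$.

\subsection{The Hyperbolic Ball}

Consider the unit ball with Euclidean radius $\rho=\tanh(t/2)$ and metric $g_+=\ext t^2+\sinh^2\!t\;g_{S^{d-1}}$. The round boundary metric has $x=2e^{-t}$. When $d=6$ we may use the round hemisphere in~\eqref{sixformula}, which gives
$$
\Eren=-\frac14\int_{S^6_+}\dV{g}\big(|F|^2+|j|^2\big)\,.
$$
So the renormalized energy of a non-flat metric Yang--Mills connection on hyperbolic six-space is negative whenever it exists.

Return to general even $d$, and let $F=i\,\ext a$ be any Maxwell field on the open ball. Choose the potential with $a(\partial_t)=0$. The normal Maxwell equation says that the spherical divergence of $a$ is independent of $t$, so it vanishes. Hence
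$$
a=\sum_{\ell\geq1}f_\ell(t)\,\alpha_\ell\,,
$$
where $\alpha_\ell$ is a coclosed eigenform on $S^{d-1}$ with Hodge eigenvalue $\lambda_\ell=(\ell+1)(\ell+d-3)$. The form $\rho^{\ell+1}\alpha_\ell$ has harmonic polynomial coefficients, homogeneous of degree $\ell$; see~\cite{IT}. The function $f_\ell$ is the solution of
$$
f''+(d-3)\coth t\,f'=\lambda_\ell f/\sinh^2t
$$
that is bounded at $t=0$, and we normalize it by $f_\ell(\infty)=1$. In each of the variables $\rho^2$ and $s:=1/\sinh^2t$ this equation is hypergeometric. With $p:=(\ell+1)/2$ one finds
\begin{align}
f_\ell&=\rho^{\ell+1}\sum_{k=0}^m\frac{(-m)_k(\ell+1)_k}{(-2m)_k\,k!}\,(1-\rho^2)^k\,,\label{poly}\\
f_\ell&=C_\ell\,s^{-p}\,{}_2F_1\big(p,p+m+\tfrac12;2p+m+1;-1/s\big)\,,\qquad C_\ell>0\,.\label{hyper}
\end{align}
By~\eqref{poly}, any sequence $\alpha_\ell$ whose $L^2$ norms grow at most polynomially defines a Maxwell field.

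\begin{proposition}\label{ball}
For a Maxwell field on the ball of dimension $d=2m+4$, the following are equivalent:
\begin{enumerate}
\item[(a)] $E_\ve\in\Pi_m+\cO(1)$ for the round boundary metric;
\item[(b)] $\sum_\ell\ell^{d-3}\|\alpha_\ell\|^2_{L^2}<\infty$, that is, the boundary potential lies in $H^{(d-3)/2}$;
\item[(c)] Condition~\eqref{sob} holds.
\end{enumerate}
In that case
\begin{equation}\label{modes}
\Eren=\sum_{\ell\geq1}e_\ell\,\|\alpha_\ell\|^2_{L^2}\,,\qquad
e_\ell:=\frac{(-1)^m\,(\ell+d-3)!}{2\,[(d-5)!!]^2\,\ell!}\,.
\end{equation}
\end{proposition}

\begin{proof}
The modes are orthogonal on each sphere, and the energy of one mode inside radius $t$ is $\frac12\sinh^{d-3}\!t\,f_\ell f_\ell'\,\|\alpha_\ell\|^2$. Thus, with $s^{-1/2}=1/\ve-\ve/4$,
\begin{equation}\label{Phi}
E_\ve=\sqrt{1+s}\;s^{\frac12-m}\,\Phi(s)\,,\qquad\Phi:=\sum_\ell\|\alpha_\ell\|^2\,\Phi_\ell\,,\qquad\Phi_\ell:=-f_\ell\,\partial_sf_\ell\,.
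\end{equation}
By the connection formula for ${}_2F_1$ at infinity, $f_\ell$ is a power series in $s$ plus $\gamma_\ell s^{m+1/2}(1+\cO(s))$, where
$$
\gamma_\ell=\frac{\Gamma(-m-\frac12)\,\Gamma(p+m+\frac12)\,\Gamma(p+m+1)}{\Gamma(m+\frac12)\,\Gamma(p)\,\Gamma(p+\frac12)}=-\frac{e_\ell}{m+\frac12}\,.
$$
So $\Phi_\ell$ is a polynomial of degree $m-1$ plus $e_\ell s^{m-1/2}+\cO(s^m)$. This proves~\eqref{modes} for finite sums.

Assume (a). By~\eqref{Phi}, $\Phi$ is a polynomial of degree at most $m-1$ plus $\cO(s^{m-1/2})$. The difference operator
$$
(\delta\Phi)(s):=\sum_{i=0}^m(-1)^i\binom mi\Phi\big((i+1)s\big)
$$
annihilates such polynomials, so $s^{1/2-m}\,\delta\Phi$ is bounded as $s\to0$. Euler's integral for~\eqref{hyper} shows that $f_\ell$ is a positive multiple of
$$
\int_0^1\tau^{p+m-\frac12}(1-\tau)^{p-\frac12}(s+\tau)^{-p}\,\ext\tau\,.
$$
So $f_\ell$, and hence $\Phi_\ell$, is completely monotone in $s$. It follows that $\delta\Phi_\ell\geq0$. Also $s^{1/2-m}\,\delta\Phi_\ell\to\kappa e_\ell$, where $\kappa$ does not depend on $\ell$ and is non-zero because the $m$th derivative of $s^{m-1/2}$ has no zeros. Fatou's lemma gives $\sum|e_\ell|\|\alpha_\ell\|^2<\infty$, which is (b).

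Assume (b). A homogeneous harmonic polynomial $H$ of degree $\ell$ obeys $\int_{S^{d-1}}|\nabla H|^2=\ell(2\ell+d-2)\int_{S^{d-1}}H^2$. Iterating and integrating in $\rho$ gives
$$
\int_{\rho<1}(1-\rho^2)^{2k}\big|\nabla^i(\rho^{\ell+1}\alpha_\ell)\big|^2\leq C\ell^{2i-2k-1}\|\alpha_\ell\|^2
$$
in the Euclidean metric, for $i,k\leq m+1$. The $k$th coefficient in~\eqref{poly} is $\cO(\ell^k)$, so $\|f_\ell\alpha_\ell\|^2_{W^{m+1,2}}\leq C\ell^{2m+1}\|\alpha_\ell\|^2$. Different modes belong to inequivalent representations of $SO(d)$ and so are orthogonal in $W^{m+1,2}$. Thus the series for $F$ converges in $W^{m,2}$, which gives (c).

By Theorem~\ref{main}(ii), (c) implies (a). The right side of~\eqref{Qformula} is continuous in $F\in W^{m,2}$, so~\eqref{modes} extends from finite to infinite sums.
\end{proof}

For $d=6$ we have $e_1=-12$. The solution built in~\cite[Section 6.2]{GLWZ2} from a parallel two-form $\varphi$ has $\|\alpha_1\|^2=\frac1{24}{\rm Vol}(S^5)|\varphi|^2$, so~\eqref{modes} reproduces the value $-\frac12{\rm Vol}(S^5)|\varphi|^2$ found there.

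\subsection{Counterexamples}

Let $I[g,A]$ be any pointwise conformal invariant of weight $d$ formed by metric contraction from the curvatures and their covariant derivatives. Let $I'$ be any boundary scalar of weight $d-1$ formed in the same way from the metric $x^2g_+$, allowing also the unit normal and the second fundamental form.

\begin{proposition}\label{nogo}
In each of the following classes there is a smooth $U(1)$ connection for which the identity
$$
\Eren=\int_M\dV{g}I+\int_\Sigma\dV{\bar g}I'
$$
fails:
\begin{enumerate}
\item[(a)] $d\geq5$ is odd, $g_+$ is Poincar\'e--Einstein, and $A$ is Yang--Mills with finite energy $\Eren$;
\item[(b)] $d\geq6$ is even, $g_+$ is conformally compact and Einstein outside a compact set, and $A$ is Yang--Mills;
\item[(c)] $d\geq6$ is even, $M$ is the hyperbolic ball, and $A$ is flat outside a compact set.
\end{enumerate}
\end{proposition}

\begin{proof}
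(a) Complete contractions have even weight, so $I=0$. Let $(N^{d-2},h)$ be closed and hyperbolic. On ${\mathbb R}^2\times N$ take
$$
g_+=\ext t^2+\sinh^2\!t\,\ext\vartheta^2+\cosh^2\!t\;h\,,\qquad A=ic\,(1-\cosh^{3-d}t)\,\ext\vartheta\,.
$$
The metric is hyperbolic and $A$ is smooth up to the boundary. The Hodge dual of $F$ is a constant multiple of the volume form of $h$, so $A$ is Yang--Mills. Its energy is a finite positive multiple of~$c^2$. But $F=\cO(x^{d-4})$, so a term with two factors of $F$ that is non-zero on $\Sigma$ has weight at least $2(d-2)>d-1$. Hence $I'$ is an affine function of $c$, and the identity fails for some $c$.

(b) Let $N^{d-1}$ be a product of closed oriented hyperbolic manifolds of dimensions $2$ and $d-3$, with the factors scaled so that $Ric(h)=-(d-2)h$. Pull back to ${\mathbb R}\times N$ a connection whose curvature is a non-zero constant multiple of the area form of the surface. It is Yang--Mills for
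$$
g_+=e^{2\omega(t)}\big(\ext t^2+\cosh^2\!t\;h\big)
$$
for every compactly supported $\omega$. The right side of the identity does not depend on $\omega$. The left side increases strictly when $\omega=0$ is replaced by a non-zero $\omega\geq0$.

(c) Take a non-flat connection with compactly supported potential, and pull it back by the Euclidean dilation of ratio $\lambda\geq1$. The right side does not depend on $\lambda$. The left side is positive and $\cO(\lambda^{4-d})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} P. Albin, Renormalizing curvature integrals on Poincar\'e--Einstein manifolds, {\it Adv. Math.} {\bf 221} (2009), 140--169.

\bibitem{An} M. T. Anderson, $L^2$ curvature and volume renormalization of AHE metrics on 4-manifolds, {\it Math. Res. Lett.} {\bf 8} (2001), 171--188.

\bibitem{Bi} C. J. Bishop, Weil--Petersson curves, $\beta$-numbers, and minimal surfaces, {\it Ann. of Math.} {\bf 202} (2025).

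\bibitem{BGKW} S. Blitz, A. R. Gover, J. Kopi\'nski and A. Waldron, Einstein and Yang--Mills implies conformal Yang--Mills, arXiv:2601.09975.

\bibitem{CKLTY} J. S. Case, A. Khaitan, Y.-J. Lin, A. J. Tyrrell and W. Yuan, Computing renormalized curvature integrals on Poincar\'e--Einstein manifolds, arXiv:2404.11319.

\bibitem{CQY} S.-Y. A. Chang, J. Qing and P. Yang, On the renormalized volumes for conformally compact Einstein manifolds, {\it J. Math. Sci.} {\bf 149} (2008), 1755--1769.

\bibitem{FG} C. Fefferman and C. R. Graham, {\it The Ambient Metric}, Annals of Mathematics Studies {\bf 178}, Princeton University Press, 2012.

\bibitem{GLWZ1} A. R. Gover, E. Latini, A. Waldron and Y. Zhang, Conformally compact and higher conformal Yang--Mills equations, arXiv:2311.11458.

\bibitem{GLWZ2} A. R. Gover, E. Latini, A. Waldron and Y. Zhang, Renormalized Yang--Mills energy on Poincar\'e--Einstein manifolds, arXiv:2409.06995.

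\bibitem{GPS} A. R. Gover, L. J. Peterson and C. Sleigh, A conformally invariant Yang--Mills type energy and equation on 6-manifolds, {\it Commun. Contemp. Math.} {\bf 26} (2024).

\bibitem{Gr} C. R. Graham, Volume and area renormalizations for conformally compact Einstein metrics, {\it Rend. Circ. Mat. Palermo (2) Suppl.} {\bf 63} (2000), 31--42.

\bibitem{HS} M. Henningson and K. Skenderis, The holographic Weyl anomaly, {\it J. High Energy Phys.} {\bf 07} (1998), 023.

\bibitem{IT} A. Ikeda and Y. Taniguchi, Spectra and eigenforms of the Laplacian on $S^n$ and $P^n({\mathbb C})$, {\it Osaka J. Math.} {\bf 15} (1978), 515--546.

\bibitem{Ji} W. Jiang, Critical connections and stability in higher conformal Yang--Mills theory, arXiv:2608.15628.

\bibitem{Me} R. R. Metsaev, Conformal Yang--Mills field in (A)dS space, arXiv:2406.19182.

\end{thebibliography}

\end{document}
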